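\documentclass{amsart}
\usepackage{amssymb, amsthm}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\disk{\mathbb{D}}
\def\Cc{\widehat{\C}}
\def\UH{\mathbb{H}}
\def\ol{\overline}
\def\sm{\setminus}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Newton's Method Between Two Accesses]{On Newton's Method Between Two Accesses of an Immediate Basin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Let $U$ be the immediate basin of a root for the Newton map of an entire function. R\"uckert and Schleicher proved that a region between two invariant accesses of $U$ contains an immediate basin or a virtual immediate basin, provided that every point has finitely many preimages in this region.

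We give a short proof of their theorem. It rests on a fixed point theorem in the half-plane (Theorem~\ref{Thm_Petal}) and needs neither Lefschetz theory nor extremal length.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Newton's method searches for the roots of an entire function $f$ by iterating the map $N=\id-f/f'$. Each root attracts an open set of starting values, and a basic question is how these sets are arranged in the plane.

For polynomials, Przytycki \cite{Przytycki} proved that immediate basins are simply connected and unbounded. Hubbard, Schleicher and Sutherland \cite{HSS} described the channels through which they reach $\infty$.

Mayer and Schleicher \cite{MS} carried Przytycki's result over to entire functions and introduced \emph{virtual immediate basins}, in which orbits tend to $\infty$. R\"uckert and Schleicher \cite[Theorem 5.1]{RS} then showed that, under a finiteness hypothesis, there is an immediate basin or a virtual immediate basin between any two invariant accesses of a given basin. For polynomials this places a root between any two channels, a fact used in the classification of Newton maps \cite{DMRS}. Bergweiler \cite{Bergweiler} showed that the finiteness hypothesis cannot be omitted.

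In this paper, we give a simpler proof of the theorem of R\"uckert and Schleicher (Theorem~\ref{Thm_Main}). Their proof, the only one known to us, has four main parts. It studies the boundary dynamics of the basin, using Heins' theorem on direct singularities, and finds a pole on the boundary. It shows by extremal length that $N$ is injective near $\infty$ between the accesses. It develops a Lefschetz formula for maps with poles and boundary fixed points. Finally, it turns $\infty$ into a parabolic point and applies the flower theorem.

We use none of these four steps. We map the region between the accesses to the upper half-plane, where $N$ becomes a proper map $F$, of degree at least two by the argument principle. If $F$ has no fixed point, then each inverse branch $G$ near $\infty$ has an integer index $k$, the winding of $G(w)-w$. The indices add up to zero and at most one is non-negative, so one is positive. For that index, the imaginary part of a polynomial of degree $2k+1$ is monotone along orbits in a sector, and this gives the virtual basin.

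Several ideas come from earlier work. From \cite{RS} we keep the removal of a neighborhood of the root, the continuous extension to $\infty$, and the aim of showing that a degree is at least two. The alternative between a fixed point and a petal goes back to Goldberg and Milnor \cite{GM}. The closest relative of Theorem~\ref{Thm_Petal} is a theorem of Buff \cite{Buff} (see also \cite[Section 2]{BFJK1}), which finds a fixed point when $|F(z)-z|$ stays away from zero near the whole boundary; we assume nothing at one boundary point. Lemma~\ref{Lem_Factor} is a local analogue of the factorization of generalized Nevanlinna functions \cite{DLLS}, and the petal is modelled on that of Leau and Fatou. The absorbing set in Lemma~\ref{Lem_Escaping} adapts a construction of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorem A]{BFJK1}. We quote no result from these papers in our proofs.

Section~\ref{Sec_Basins} introduces the two kinds of basins, and Section~\ref{Sec_Accesses} collects the plane topology of accesses. Section~\ref{Sec_Fixed} contains the fixed point theorem and can be read on its own. The main theorem is stated and proved in Section~\ref{Sec_Main}.

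\section{Newton Maps and Their Basins}
\label{Sec_Basins}

\subsection{Immediate Basins}
Throughout, $f$ is a non-constant entire function and $N=\id-f/f'$. The fixed points of $N$ in $\C$ are the roots of $f$, and all of them are attracting. Closures and boundaries are taken in $\C$. We write $B_r(z)$ for the open disk of radius $r$ about $z$, $\disk$ for the unit disk, and $\UH$ for the upper half-plane.

\begin{definition}[Immediate Basin]
The \emph{immediate basin} of a root $\xi$ is the largest domain containing $\xi$ in which all orbits converge to $\xi$.
\end{definition}

\begin{theorem}[Simple Connectivity]
\label{Thm_MS}
\emph{\cite[Theorem 2.7]{MS}} Every immediate basin of $N$ is simply connected. \qed
\end{theorem}

\subsection{Virtual Basins}
A point \emph{escapes} if its orbit stays in $\C$ and tends to $\infty$.

\begin{definition}[Virtual Immediate Basin]
A \emph{virtual immediate basin} is a domain $W\subset\C$ that is maximal subject to two conditions: all points of $W$ escape, and $W$ has an \emph{absorbing set}. The latter is a simply connected domain $S_0\subset W$ with $N(\ol{S_0})\subset S_0$ that every orbit in $W$ enters.
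\end{definition}

In our situation, the absorbing set comes for free.

\begin{lemma}[Escaping Domain]
\label{Lem_Escaping}
Let $U$ be an immediate basin. Let $\Omega\subsetneq\C$ be a simply connected domain with $\partial\Omega\subset U$ that contains only finitely many poles of $N$. If $S\subset\Omega$ is a domain of escaping points with $N(S)\subset S$, then $\Omega\sm U$ contains a virtual immediate basin.
\end{lemma}

\begin{proof}
Let $W$ be the largest domain of escaping points that contains $S$. It misses $U$, so $W\subset\Omega\sm U$. We have $N(W)\subset W$, and $N^{\circ n}\to\infty$ locally uniformly on $W$ by Montel's theorem. It suffices to find an absorbing set for $W$.

Choose $r$ so that $B_r(0)$ meets $\partial\Omega$ and contains all poles in $\Omega$. Then $\Omega'=\Omega\sm\ol{B_r(0)}$ has connected complement in $\Cc$. Fix $z_0\in W$, and let $W_n$ be hyperbolic disks in $W$ about $z_0$ that contain $N(z_0)$. Let their radii increase strictly to $\infty$, but so slowly that the compact sets $N^{\circ n}(\ol{W_n})$ tend to $\infty$. For large $n_0$, the set
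\[
A=\bigcup_{n\ge n_0}N^{\circ n}(W_n)
\]
is a domain in $\Omega'$ that every orbit in $W$ enters. Its closure is $\bigcup_{n\ge n_0}N^{\circ n}(\ol{W_n})$, so $N(\ol A)\subset A$.

Let $S_0$ be the union of $A$ and the interiors of all Jordan curves in $A$. This is a simply connected domain in $\Omega'$ with $\partial S_0\subset\partial A$. Since it contains no poles, $N$ maps the interior of a Jordan curve in $A$ to a bounded domain with boundary in $A$, hence into $S_0$. Thus $N(\ol{S_0})\subset S_0$. The functions $1/N^{\circ n}$ are uniformly bounded on $S_0$ and tend to $0$ on $A$, so they tend to $0$ on $S_0$. Therefore $S_0\subset W$.
\end{proof}

\section{Accesses to Infinity}
\label{Sec_Accesses}

\begin{definition}[Invariant Access]
Let $U$ be the immediate basin of $\xi$. Consider the curves $\Gamma:[0,\infty)\to U$ with $\Gamma(0)=\xi$ and $\Gamma(t)\to\infty$. Their homotopy classes in $U$, with endpoints fixed, are the \emph{accesses} of $U$ to $\infty$. An access is \emph{invariant} if it contains $N\circ\Gamma$ whenever it contains $\Gamma$.
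\end{definition}

We use three classical facts about a conformal map $\Phi$ from $\disk$ onto a domain $W\subset\C$.
\begin{enumerate}
\item[(R1)] If $W$ is a complementary component of a locally connected continuum in $\Cc$, then $\Phi$ extends continuously to a map $\ol\disk\to\Cc$ (Carath\'eodory and Torhorst; see \cite[Chapter 2]{Pommerenke} and \cite[p.~106]{Whyburn}).
\item[(R2)] $\Phi$ does not tend to a constant in $\Cc$ along an arc of $\partial\disk$ \cite[Chapter 1]{Pommerenke}.
\item[(R3)] If a curve in $W$ tends to $\infty$, its preimage ends at a point of $\partial\disk$. Different accesses give different points \cite[Correspondence Theorem]{BFJK2}.
\end{enumerate}

\begin{lemma}[Separating Crosscut]
\label{Lem_Crosscut}
Let $\sigma\subset\disk$ be a simple arc between two different points of $\partial\disk$ such that $\Phi\to\infty$ at both ends of $\sigma$. Then both components of $\C\sm\Phi(\sigma)$ meet $\partial W$.
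\end{lemma}

\begin{proof}
Both components meet $W$, so each contains the image of one half of $\disk\sm\sigma$. By (R2), $\Phi$ has a finite cluster value on the open arc of $\partial\disk$ adjacent to this half. This value lies in $\partial W$ and in the given component.
\end{proof}

The next lemma is the only place where we use that two accesses are different. It is evident for simple curves that meet only at $\xi$, but we allow arbitrary curves.

\begin{lemma}[Two Sides]
\label{Lem_Sides}
Let $\Gamma_1,\Gamma_2$ represent different accesses of $U$, and let $\widetilde V$ be an unbounded component of $\C\sm(\Gamma_1\cup\Gamma_2)$. Then $\widetilde V\sm U$ and $\C\sm(U\cup\widetilde V)$ are both unbounded.
\end{lemma}

\begin{proof}
Put $\Gamma=\Gamma_1\cup\Gamma_2$. The plane has only one access, so $U\neq\C$, and by Theorem~\ref{Thm_MS} there is a Riemann map $\Phi:\disk\to U$. By (R3), $\Phi^{-1}(\Gamma)$ contains an arc as in Lemma~\ref{Lem_Crosscut}. Hence $\C\sm U$ meets two components of $\C\sm\Gamma$. It meets each in an unbounded set, because all components of $\C\sm U$ are unbounded.

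It remains to exclude a third unbounded component of $\C\sm\Gamma$. By (R1), every unbounded component contains a simple arc to $\infty$. Three such arcs in different components would cut the outside of a large disk into three sectors. Each $\Gamma_i$ eventually stays in one sector, so some sector meets $\Gamma$ in a bounded set. The two arcs bounding that sector can then be joined in $\C\sm\Gamma$, a contradiction.
\end{proof}

\section{A Fixed Point Theorem in the Half-Plane}
\label{Sec_Fixed}

\begin{theorem}[Fixed Point or Petal]
\label{Thm_Petal}
Let $D\subset\UH$ be open, and let $F:D\to\UH$ be a proper holomorphic map of degree $d\ge2$ with finitely many critical values. Suppose that for every $x\in\R$, each branch of $F^{-1}$ on a half-disk $\UH\cap B_r(x)$ has a finite limit at $x$ that is different from $x$. Then $F$ has a fixed point, or there is a domain $S\subset D$ with $F(S)\subset S$ in which all orbits tend to $\infty$.
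\end{theorem}

For the rest of this section, assume that $F$ has no fixed point. Choose $R>0$ larger than the moduli of all critical values. On the simply connected domain
\[
\UH_R=\{w\in\UH:|w|>R\}
\]
there are $d$ branches of $F^{-1}$, and no two of them agree at any point. Each branch $G$ extends continuously to $\ol{\UH_R}$, and $Q(w)=G(w)-w$ has no zeros there. On the two real rays in $\partial\UH_R$ we have $\Im Q=\Im G\ge0$.

Let $\Arg$ denote the argument on $\ol\UH\sm\{0\}$ with values in $[0,\pi]$. Let $\theta$ be the continuous argument of $Q$ on $\ol{\UH_R}$ that equals $\Arg Q$ on $[R,\infty)$.

\begin{definition}[Index of a Branch]
The \emph{index} of $G$ is the integer $k$ such that $\theta=\Arg Q-2\pi k$ on $(-\infty,-R]$.
\end{definition}

For example, $F(z)=z-1/z$ has one branch with $Q(w)\sim1/w$, of index $1$, and one with $Q(w)\sim-w$, of index $-1$.

\begin{lemma}[Sum of Indices]
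\label{Lem_Sum}
The indices of the $d$ branches add up to $0$.
\end{lemma}

\begin{proof}
The product $\Delta(w)=\prod_{F(z)=w}(z-w)$, taken with multiplicities, is continuous and has no zeros in $\UH$. Near a real point it is the product of $G(w)-w$ over the $d$ local branches $G$. Hence it extends continuously and without zeros to $\ol\UH$, and
\[
\tau(x)=\sum_G\Arg\bigl(G(x)-x\bigr)
\]
is a continuous argument of $\Delta$ on $\R$. Since $\ol\UH$ is simply connected, $\tau$ extends to a continuous argument of $\Delta$ on $\ol\UH$. The sum of the $d$ functions $\theta$ agrees with $\tau$ on $[R,\infty)$, hence on all of $\ol{\UH_R}$. Evaluating at $-R$ gives the claim.
\end{proof}

\begin{lemma}[Factorization]
\label{Lem_Factor}
A branch $G$ of index $k$ has the form
\[
G(w)=w+w^{-2k}\,u(w)\,P(w),
\]
where $P:\UH_R\to\UH$ is holomorphic, and $u$ is holomorphic for $|w|>R$ and at $\infty$, real on the real axis, with $u(\infty)=1$.
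\end{lemma}

\begin{proof}
We first show that $\theta$ is bounded. The function
\[
h=\frac1{w+i}-\frac1{G+i}=\frac{Q}{(w+i)(G+i)}
\]
satisfies $0<|h|\le2$. Its argument $\eta=\theta-\Arg(w+i)-\Arg(G+i)$ is bounded on $\partial\UH_R$, so $|\eps\eta|\le\pi/2$ there for some $\eps>0$. The bounded harmonic function $\Re h^\eps=|h|^\eps\cos(\eps\eta)$ is non-negative on $\partial\UH_R$, hence on $\UH_R$. By connectedness, $|\eps\eta|\le\pi/2$ everywhere. Thus $\theta$ is bounded.

Let $\alpha$ be the bounded harmonic function on $\UH_R$ with boundary values $\Arg Q$ on the two rays and $\pi/2$ on the semicircle. Then $0<\alpha<\pi$, so $\alpha$ is the argument of a holomorphic map $P:\UH_R\to\UH$. Put $u=w^{2k}Q/P$. A branch of $\log u$ has the bounded imaginary part $\theta+2k\Arg w-\alpha$, which vanishes on both rays by the definition of $k$. By reflection, $\log u$ extends to $|w|>R$. Its singularity at $\infty$ is removable because its imaginary part is bounded. Multiplying $P$ by a positive constant, we achieve $u(\infty)=1$.
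\end{proof}

We say that $w\to\infty$ \emph{nontangentially} if $\Arg w$ stays in a compact subinterval of $(0,\pi)$. Two standard facts apply to $P$ on the half-plane $\Im w>R$. As $w\to\infty$ nontangentially,
\begin{equation}
\label{Eq_P}
\frac{P(w)}{w}\to c\in[0,\infty)
\qquad\text{and}\qquad
\frac{|P(w)|}{\Im P(w)}=O(|w|).
\end{equation}
The first is the Julia--Wolff theorem on the angular derivative. The second follows from Harnack's inequality, which bounds the positive harmonic functions $\Arg P$ and $\pi-\Arg P$ below by a positive multiple of $1/|w|$.

\begin{lemma}[Positive Index]
\label{Lem_Positive}
Some branch $G$ has index $k\ge1$. As $z\to\infty$ nontangentially, we have $F(z)/z\to1$, and eventually $z\in D$ and $G(F(z))=z$.
\end{lemma}

\begin{proof}
Let $G$ be any branch of index $k\ge0$. By Lemma~\ref{Lem_Factor} and \eqref{Eq_P}, $G(w)/w$ has a nontangential limit $\lambda$, equal to $1+c$ if $k=0$ and to $1$ if $k\ge1$. Let $z\to\infty$ nontangentially. For every small $\eps>0$, Rouch\'e's theorem eventually gives a solution of $G(w)=z$ in the disk $|w-z/\lambda|<\eps|z|$. Then $z\in D$ and $w=F(z)$. Hence $F(z)/z\to1/\lambda$ and $G(F(z))=z$.

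Two branches of non-negative index would therefore agree at $F(iy)$ for large $y$. So at least $d-1\ge1$ indices are negative, and by Lemma~\ref{Lem_Sum} the remaining one is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Petal}]
Take the branch $G$ from Lemma~\ref{Lem_Positive} and put $m=2k+1\ge3$. Define $s\in\R$ by $u(w)=1+2ks/w+O(|w|^{-2})$, so that
\[
(w-s)^{2k}Q(w)=P(w)\bigl(1+O(|w|^{-2})\bigr).
\]
Let $w\to\infty$ nontangentially. Since $k\ge1$, the first part of \eqref{Eq_P} gives $Q(w)/w=O(|w|^{-2})$. By the binomial theorem,
\[
(G(w)-s)^m-(w-s)^m=mP(w)\bigl(1+O(|w|^{-2})\bigr).
\]
By the second part of \eqref{Eq_P}, this eventually has positive imaginary part. Now put
\[
v(z)=-\Im\,(z-s)^m,\qquad
\Sigma=\{z:\pi/m\le\Arg(z-s)\le2\pi/m\}.
\]
Substituting $w=F(z)$, we obtain $v(F(z))>v(z)$ for all large $z\in\Sigma$.

For $C>0$, the set $S=\{z\in\Sigma:v(z)>C\}$ is a domain, because $(z-s)^m$ maps it conformally onto a half-plane. If $C$ is large, then all $z\in\ol S$ are large. They therefore lie in $D$ and satisfy $v(F(z))>v(z)\ge C$, and also $0<\Arg(F(z)-s)<3\pi/m$ because $F(z)/z\to1$. In this range of arguments, $v$ is positive only in $\Sigma$. Hence $F(\ol S)\subset S$.

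Finally, $v$ increases along every orbit in $S$. On a compact subset of $\ol S$, the function $v$ is bounded and $v\circ F-v$ has a positive minimum. An orbit thus visits this subset only finitely often, so it tends to $\infty$.
\end{proof}

\section{The Region Between Two Accesses}
\label{Sec_Main}

Let $U$ be the immediate basin of a root $\xi$ of $f$. Let $\Gamma_1,\Gamma_2$ be $N$-invariant curves that represent two different invariant accesses of $U$, and let $\widetilde V$ be an unbounded component of $\C\sm(\Gamma_1\cup\Gamma_2)$.

\begin{theorem}[R\"uckert--Schleicher]
\label{Thm_Main}
Assume that $N^{-1}(w)\cap\widetilde V$ is finite for every $w\in\Cc$. Then $N$ has an immediate basin or a virtual immediate basin that lies in $V=\widetilde V\sm U$.
\end{theorem}

\begin{remark}
The curves may intersect themselves and each other. Of the invariance assumptions we use only that $N(\Gamma_i)\subset\Gamma_i$ and that $N\to\infty$ along $\Gamma_i$.
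\end{remark}

We assume the hypothesis of the theorem from now on, and transfer the problem to the half-plane. Let $K\subset U$ be the union of $\Gamma_1$, $\Gamma_2$ and a small closed disk about $\xi$ that $N$ maps into itself. Then $K$ is connected, $N(K)\subset K$, and $N(z)\to\infty$ as $z\to\infty$ in $K$.

By Lemma~\ref{Lem_Sides} there is a point $a\in V$. Let $\Omega\subset\widetilde V$ be the component of $\C\sm K$ that contains $a$. It is simply connected, and $\partial\Omega\subset K\sm\{\xi\}$. It is unbounded because it contains a component of $\C\sm U$. By (R1), a Riemann map of $\Omega$ extends continuously to the closed disk. Exactly one boundary point is sent to $\infty$, since otherwise Lemma~\ref{Lem_Crosscut} would give an arc in $\Omega$ that separates $K$. We thus obtain a conformal map $\phi:\UH\to\Omega$, continuous on $\ol\UH\cup\{\infty\}$, with
\[
\phi(\infty)=\infty,\qquad\phi(\R)\subset K\sm\{\xi\}.
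\]

The following lemma is a case of a classical theorem of Lindel\"of.

\begin{lemma}[Limit at Infinity]
\label{Lem_Limit}
$N(z)\to\infty$ as $z\to\infty$ in $\Omega$.
\end{lemma}

\begin{proof}
The open sets $N(\Omega\sm\ol{B_n(0)})$, $n\ge1$, have empty intersection by the finiteness hypothesis. By Baire's theorem, one of them misses a disk about some $p\in\C$. Then $1/(N\circ\phi-p)$ is bounded and holomorphic on $\UH_R$ for large $R$, and it is continuous on $\ol{\UH_R}$. It is therefore the Poisson integral of its boundary values. These tend to $0$ at $\infty$, and hence so does the function.
\end{proof}

Consequently, $N\circ\phi$ is continuous on the compact set $\ol\UH\cup\{\infty\}$. It maps $\R\cup\{\infty\}$ into $K\cup\{\infty\}$, which is disjoint from $\Omega$. It follows that
\[
F=\phi^{-1}\circ N\circ\phi:\;D\to\UH,\qquad
D=\{z\in\UH:N(\phi(z))\in\Omega\},
\]
is proper. Its degree is $d=\nu(a)$, where $\nu(w)$ is the number of $N$-preimages of $w$ in $\Omega$, counted with multiplicity.

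\begin{proposition}[Degree]
\label{Prop_Degree}
We have $d\ge2$.
\end{proposition}

\begin{proof}
The set $Y=U\cup\Omega$ is a domain strictly larger than $U$, and $\C\sm Y$ is unbounded by Lemma~\ref{Lem_Sides}. We claim that some $b\in\C\sm Y$ has $\nu(b)\ge1$. Otherwise the open set $N(\Omega)$ misses $\C\sm Y$, hence also $\infty$, so $N(Y)\subset Y$. By Montel's theorem and the identity theorem, the iterates would converge to $\xi$ on all of $Y$. This contradicts the maximality of $U$.

Since $U$ is simply connected and $a,b\notin U$, there is a branch $L$ of $\log\frac{z-a}{z-b}$ on $U$. It has a finite limit along each $\Gamma_i$, because $e^L\to1$. As $N$ maps $\Gamma_i$ into itself and tends to $\infty$ along it, $L(N(z))-L(z)\to0$ as $z\to\infty$ in $K$. Therefore
\[
M(z)=\frac{N(z)-a}{N(z)-b}\cdot\frac{z-b}{z-a}
\]
has a continuous logarithm on $K\cup\{\infty\}$. The function $M\circ\phi$ is meromorphic on $\UH$ and continuous on $\ol\UH\cup\{\infty\}$, and its winding number along $\R\cup\{\infty\}$ is zero. By the argument principle, $M$ has equally many zeros and poles in $\Omega$. Since $a\in\Omega$ and $b\notin\Omega$, this says that $\nu(a)=\nu(b)+1\ge2$.
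\end{proof}

\begin{lemma}[Inverse Branches]
\label{Lem_Branches}
The map $F$ has finitely many critical values. Each branch $G$ of $F^{-1}$ on a half-disk about $x\in\R$ has a finite limit at $x$, different from $x$.
\end{lemma}

\begin{proof}
Take any closed disk in $\UH$ with no critical value on its boundary. Its preimage is a compact planar surface with at most $d$ boundary curves, so its Euler characteristic is at least $2-d$. By the Riemann--Hurwitz formula, it contains at most $2d-2$ critical points. Such disks exhaust $\UH$, which proves the first claim.

The cluster set of $G$ at $x$ is a connected subset of $\ol\UH\cup\{\infty\}$ on which $N\circ\phi$ takes the finite value $\phi(x)$. In particular it does not contain $\infty$. Since $N^{-1}(\phi(x))$ is discrete, $\phi$ is constant on the cluster set, so by (R2) this set is a single point. If that point were $x$, then $\phi(x)$ would be a fixed point of $N$ in $U\sm\{\xi\}$, which is impossible.
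\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
By Proposition~\ref{Prop_Degree} and Lemma~\ref{Lem_Branches}, Theorem~\ref{Thm_Petal} applies to $F$.

If $F$ has a fixed point, then $\Omega$ contains a root of $f$ other than $\xi$. Its immediate basin is connected and misses $U\supset\partial\Omega$, so it lies in $\Omega\sm U\subset V$.

Otherwise we obtain a domain $S$ as in Theorem~\ref{Thm_Petal}, and $\phi(S)\subset\Omega$ is a domain of escaping points that $N$ maps into itself. By hypothesis, $\Omega$ contains only finitely many poles. Lemma~\ref{Lem_Escaping} now gives a virtual immediate basin in $\Omega\sm U\subset V$.
\end{proof}

\end{document}
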